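\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Lay}{\mathsf{L}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}

\title{Random Graphs and Quantifiers of Composite Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolaitis and Kopparty proved a modular convergence law for first-order logic with counting modulo a prime $q$: the probability that $G(n,p)$ satisfies a sentence converges along each residue class of $n$ modulo $q$. They asked whether this holds for every modulus $m$.

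We prove the law, for every $m$, for a logic in which different primes may alternate to any depth. This logic contains all sentences with a prime power modulus, all two-variable sentences of $\FO[\Mod_m]$, and all sentences of $\FO[\Mod_m]$ whose modular quantifiers are nested at most three deep, with any number of ordinary quantifiers. We also identify the limit. The types of graphs form a finite abelian group under disjoint union, and the type of $G(n,p)$ is asymptotically uniform on the coset determined by $n \bmod m$. The question for unrestricted $\FO[\Mod_6]$ remains open.
\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$. By the zero-one law of Glebskii et al.\ \cite{GKLT} and Fagin \cite{Fa}, a first-order sentence holds in the random graph $G(n,p)$ with probability tending to $0$ or $1$. This fails once we add the quantifiers $\Mod^i_m y$, which say that the number of $y$ satisfying a formula is $i$ modulo $m$. Kolaitis and Kopparty \cite{KK} found the right replacement for a prime modulus $q$. The probability of every sentence of $\FO[\Mod_q]$ has a rational limit along each residue class of $n$ modulo $q$, and these limits do not depend on $p$.

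Their proof approximates each formula by a polynomial of bounded degree over $\Z_q$. This method does not apply when one prime is nested inside another, as in ``the number of vertices of odd degree is divisible by $3$''. They posed the case of a general modulus as an open problem, and compared it with the problem of lower bounds for circuits with $\Mod_6$ gates.

Our main result (Theorem~\ref{thm:main}) is a modular convergence law, for every $m$, for a fragment $\Lay_m$ of $\FO[\Mod_m]$. Its formulas are built in layers. Each layer defines a set of vertices from the sets defined before it, and either uses a single prime or nests modular quantifiers at most two deep. There is no bound on the number of layers or of variables. The theorem contains the main theorem of \cite{KK}. It answers their question for two-variable sentences and for sentences of modular depth at most three, but not for all sentences.

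\subsection{Methods}

\subsubsection{The distribution of types}

We refine a coloring of the graph in rounds. In each round, every vertex learns some counts modulo $M$, which refer to the current colors. Later rounds depend on earlier ones in a way that no low-degree polynomial describes. However, once we fix a candidate for the final coloring, the event that it occurs is a system of $O(n)$ explicit congruences.

We expand this event in characters. Most characters have bias at most $e^{-Kn}$, with $K$ as large as we like, which pays for summing over all candidates. The remaining characters involve a bounded number of vertices. We remove those vertices and apply induction to a simpler process.

\subsubsection{Quantifier elimination}

Modular counting cannot see $m$ twin vertices. It follows that adding a vertex with a prescribed neighborhood permutes the finite group of types, and so preserves the uniform distribution. Hence the neighborhoods of actual vertices behave like independent random sets. This gives an extension property strong enough to remove $\exists$ and $\forall$ without changing the moduli or the modular depth.

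\subsection{Comparison with earlier work}

The division of the proof into these two steps comes from \cite{KK}. So do the arithmetic of rooted counts and the idea of bounding a bias by isolating disjoint copies of a graph. Our bias estimates start from the Cauchy--Schwarz argument of Babai, Nisan and Szegedy \cite{BNS}; see also \cite{VW}.

DeMarco, Kahn and Redlich \cite{DKR} extended the equidistribution of subgraph counts in \cite{KK} to sparse random graphs. Atserias and Dawar \cite{AD} showed that the approximating polynomials need degree of tower type. Ferber, Hardiman and Krivelevich \cite{FHK} studied degrees modulo an integer by Fourier analysis. The restriction to one free variable in our layers resembles the logic $\mathsf{FOC}_1$ of Grohe and Schweikardt \cite{GS}. We know of no earlier convergence law for constant $p$ that allows nested quantifiers for different primes. For prime moduli, the error term in \cite{KK} is exponentially small, whereas ours is $n^{-\omega(1)}$.

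\paragraph{Organization of this paper:} Section~\ref{sec:law} states the results. Section~\ref{sec:dist} determines the distribution of types, using a bias estimate proved in Section~\ref{sec:bias} and a counting lemma proved in Section~\ref{sec:count}. Section~\ref{sec:qe} eliminates quantifiers. We end with open problems.

\section{The Modular Convergence Law}\label{sec:law}

In $\FO[\Mod_m]$ we allow every modulus dividing $m$; this adds no expressive power. The \emph{modular depth} of a formula is the nesting depth of its modular quantifiers, ignoring $\exists$ and $\forall$. A formula is \emph{basic} if its moduli are all powers of one prime, or if its modular depth is at most $2$.

\begin{definition}[Layered formulas]
Fix a tuple $\bw$ of variables, called parameters, which are not quantified. The \emph{$\bw$-layered} formulas are generated by the following rule. Take a basic formula with at most one free variable outside $\bw$, in the language of graphs with $j\ge0$ extra unary or nullary predicates. Substitute a $\bw$-layered formula for each extra predicate. (A formula substituted for a nullary predicate has no free variable outside $\bw$.)

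The logic $\Lay_m$ is the closure, under Boolean connectives, $\exists$ and $\forall$, of the layered formulas, with any parameters, whose moduli divide $m$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $m\ge2$ be any integer and let $\varphi$ be a sentence of $\Lay_m$. There are rationals $a_0,\dots,a_{m-1}$, whose denominators divide a power of $m$, such that for every $p\in(0,1)$,
\[
\Pr_{G\in G(n,p)}[G\text{ satisfies }\varphi]=a_{n\bmod m}\pm n^{-\omega(1)}.
\]
\end{theorem}

\noindent\textbf{Remark}\quad The theorem applies to each of the following sentences of $\FO[\Mod_m]$.
\begin{itemize}
\item \emph{Every sentence, if $m$ is a prime power.} Such a sentence is basic.
\item \emph{Every sentence with two variables,} which may be reused. Each subformula that begins with a quantifier has at most one free variable, and so forms a layer of depth at most $1$.
\item \emph{Every sentence of modular depth at most $3$.} An outermost modular subformula $\Mod^i_{m'}x\,\theta(\bw,x)$ is obtained by substituting the basic formula $\theta$ into $\Mod^i_{m'}x\,P(x)$.
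\end{itemize}

To state the two results behind the theorem we need a notion of type. A \emph{colored graph} is a finite graph, possibly empty, with a map from its vertices to a fixed finite palette. When we say that one quantity is \emph{determined} by others, the function relating them does not depend on the graph.

For a tuple $\bx$ of vertices, let $\tp^m_0(\bx)$ list the colors of its entries and their adjacencies. It does \emph{not} record equalities. Let $\tp^m_{t+1}(\bx)$ consist of $\tp^m_t(\bx)$ and the function
\[
\tau\longmapsto |\{y:\tp^m_t(\bx,y)=\tau\}|\bmod m .
\]
By induction on $t$, the type of $\bx$ determines the type of any tuple formed from its entries, and its type under any coarser coloring.

A \emph{stage} is a pair $(t,m')$ with $m'\mid m$, such that $m'$ is a prime power or $t\le2$. It replaces the color of each vertex $x$ by $\tp_t^{m'}(x)$. A \emph{scheme} $\cS$ is a finite, possibly empty, sequence of stages, applied in order. The final colors are the \emph{$\cS$-colors}. The \emph{type} $\cS(G)$ consists of $|V_G|\bmod m$ and, for each stage $(t,m')$, the type $\tp_t^{m'}(\emptyset)$ of the empty tuple in the coloring to which that stage is applied. Inserting stages, or refining the initial coloring, only adds information.

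The next lemma is proved in Section~\ref{sec:qe}. Part (a) is a composition lemma in the style of Feferman and Vaught \cite{FV}.

\begin{lemma}\label{lem:comp}
Let $\cS$ be a scheme.
\begin{enumerate}
\item[(a)] Let $G*H$ be obtained from the disjoint union $G\sqcup H$ by joining $x\in V_G$ to $y\in V_H$ according to a fixed rule on their colors. Then $\cS(G*H)$ is determined by $\cS(G)$ and $\cS(H)$. The $\cS$-color of a vertex in $G*H$ is determined by these two types and its $\cS$-color in its own part.
\item[(b)] Suppose $\Z_m$ acts on $G$ by color-preserving automorphisms, freely on a set $U$ and trivially outside $U$. Then deleting $U$ changes neither $\cS(G)$ nor the $\cS$-colors of the other vertices.
\end{enumerate}
\end{lemma}

Thus the types of all graphs with a given palette form a finite abelian group $\cT$ under disjoint union. Its exponent divides $m$, since $m$ copies of any graph have the type of the empty graph. Let $\cT(n)$ be the coset of types of graphs whose order is $n$ modulo $m$.

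\begin{theorem}[Types determine sentences]\label{thm:qe}
For every sentence $\varphi$ of $\Lay_m$ there are a scheme $\cS$ and a function $\psi:\cT\to\{0,1\}$ such that for every $p\in(0,1)$,
\[
\Pr_{G\in G(n,p)}[(G\text{ satisfies }\varphi)\Leftrightarrow\psi(\cS(G))=1]\ge1-n^{-\omega(1)}.
\]
\end{theorem}

Let $G(n,p,\pi)$ be $G(n,p)$ with independent vertex colors of distribution $\pi$. We always assume that $\pi$ gives every color positive probability.

\begin{theorem}[Types are equidistributed]\label{thm:haar}
For every scheme $\cS$ and $G\in G(n,p,\pi)$, the distribution of $\cS(G)$ is $e^{-\Omega(n)}$-close to uniform on $\cT(n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_i$ be the average of $\psi$ over $\cT(i)$, and apply the two theorems. The size of $\cT(i)$ divides $|\cT|$, which divides a power of $m$.
\end{proof}

\subsection{Nesting different primes}

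The law cannot be obtained by rewriting sentences so as to separate the primes. We write $m_q$ for the largest power of the prime $q$ dividing $m$.

\begin{corollary}
Let $\chi$ say that the number of vertices of odd degree is divisible by $3$. Let $\beta$ be a Boolean combination of sentences, each of which uses powers of only one prime. Then $\Pr[\chi\wedge\beta]=\frac13\Pr[\beta]\pm n^{-\omega(1)}$ in $G(n,p)$.
\end{corollary}

\begin{proof}
Let $m=3^bm'$, with $3\nmid m'$, be a multiple of $6$ and of the moduli in $\beta$. Apply Lemma~\ref{lem:layer} below with the empty scheme. Outside an event of probability $n^{-\omega(1)}$, the truth of $\beta$ depends only on $n\bmod m$ and the types $\tp_t^{m_q}(\emptyset)$ for $q\mid m$, where $t$ is fixed.

Let $H$ consist of $m'$ copies of $K_{1,1+3^b}\sqcup(3^b-1)K_2$. Its order is divisible by $m$. The star is $K_2$ with $3^b$ extra twin leaves, so by Lemma~\ref{lem:comp} adding $H$ changes none of these types. But $H$ has $m'(3^{b+1}-1)$ vertices of odd degree, which is not a multiple of $3$. Take a scheme that determines these types and the number of vertices of odd degree modulo $3$. The uniform distribution on $\cT(n)$ is invariant under adding $\cS(H)$, so Theorem~\ref{thm:haar} gives the result.
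\end{proof}

\section{The Distribution of Types}\label{sec:dist}

We prove Theorem~\ref{thm:haar} by studying a more explicit way of refining colorings.

\subsection{Probes and processes}

Fix $M\ge2$ and a palette $C$. Write $X_{xy}\in\{0,1\}$ for the adjacency of $x$ and $y$. Let $D(x,y)\in\Z_M^C$ count their common neighbors of each color. A \emph{block} is a single edge or a $2$-connected graph. We use two kinds of statistics at a vertex $x$, which we call \emph{probes}.
\begin{itemize}
\item A probe of \emph{level $\ell\ge2$} is an isomorphism class of rooted blocks with $\ell$ vertices, whose non-root vertices are colored by $C$. Its value is the number, modulo $M$, of subgraphs of $G$ rooted at $x$ in this class. Subgraphs need not be induced.
\item A probe of \emph{level $*$} is a tuple $(q,c,\alpha,d)$. Here $q$ is a prime dividing $M$, $c\in C$, $\alpha\in\{0,1\}$, and $d\in\Z_M^C$ satisfies $d\not\equiv0\pmod{M/M_q}$. Its value is the number, modulo $M_q$, of vertices $y\ne x$ of color $c$ with $X_{xy}=\alpha$ and $D(x,y)=d$.
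\end{itemize}
For a coloring $\kappa$, the values of the probes of level $\ell$ form a vector $f_\ell(x;G,\kappa)$. It lies in the group $A_\ell(C)$ that has one cyclic factor, $\Z_M$ or $\Z_{M_q}$, for each probe.

A map of palettes $C'\to C$ induces homomorphisms $A_\ell(C')\to A_\ell(C)$, since each $C$-probe is the sum of the $C'$-probes lying over it. If the map is onto, so are the homomorphisms: every $C$-probe has a lift, and different probes have different lifts.

A \emph{process} is given by a modulus $M$, a number of rounds $r\geq1$, and a list of levels. The list is either $2,\dots,k$ with $k\ge1$, or $2,\dots,k,*$ with $k\ge2$. The \emph{height} of the process is $k$ or $*$, respectively, and we order heights by $1<2<\dots<*$. For a level $\ell$ in the list, $\ell^-$ denotes the preceding one, with $2^-=1$.

Let $A$ and $f$ collect the $A_\ell$ and $f_\ell$ over the list. Starting from a coloring $\kappa_0$ with palette $C_0$, put
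\[
C_{i+1}=C_0\times A(C_i),\qquad \kappa_{i+1}(x)=\big(\kappa_0(x),f(x;G,\kappa_i)\big).
\]
By induction there are surjections $C_{i+1}\to C_i$ that send $\kappa_{i+1}$ to $\kappa_i$. The \emph{census} $N(G)\in\Z_M^{C_r}$ lists the sizes of the color classes of $\kappa_r$ modulo $M$.

A probe sees only the component of its root. For level $*$ this holds because $d\ne0$. Hence $N(G\sqcup H)=N(G)+N(H)$, and the censuses of all graphs form a group $\cN$. Let $\cN(n)$ be the coset with coordinate sum $n$.

\begin{theorem}[Equidistribution of the census]\label{thm:census}
For every process and $G\in G(n,p,\pi)$, the distribution of $N(G)$ is $e^{-\Omega(n)}$-close to uniform on $\cN(n)$.
\end{theorem}

\subsection{Preliminary lemmas}

A function of a colored graph is \emph{$\ell$-computable} if it is determined by the census of some process of height at most $\ell$. A function of a vertex $x$ is $\ell$-computable if it is determined by such a census together with $\kappa_r(x)$. The following lemma is proved in Section~\ref{sec:count}.

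\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] For every scheme, $\cS(G)$ is $*$-computable.
\item[(b)] Fix the colored graph that $G$ induces on a set $J$ of bounded size. Take as input the graph $G-J$, with the color of each vertex extended by its adjacencies to $J$. Let $\ell$ be a level of a process, and let $\kappa$ be a coloring of all of $G$ that is $\ell^-$-computable from this input. Then so are the class sizes of $\kappa$ modulo $M$, the vectors $f_j(x;G,\kappa)$ for $j\le\ell^-$ and all $x$, and the vectors $f_\ell(v;G,\kappa)$ for $v\in J$.
\end{enumerate}
\end{lemma}

In (b), a value at a vertex of $J$ is regarded as a function of the input graph.

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
Take a process with $m\mid M$ whose census determines $\cS(G)$. The resulting map $\cN\to\cT$ respects disjoint unions, so it is a homomorphism. It maps $\cN(n)$ onto $\cT(n)$, because adding $m$ isolated vertices of one color does not change a type. It therefore sends the uniform distribution on $\cN(n)$ to that on $\cT(n)$. Now apply Theorem~\ref{thm:census}.
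\end{proof}

Write $\e(a)=\exp(2\pi i a)$ and $\widehat A=\mathrm{Hom}(A,\mathbb Q/\Z)$. For $\lambda\in\widehat A_\ell^{\,n}$ put $\lambda\cdot f_\ell=\sum_x\lambda_x(f_\ell(x;G,\kappa))$. Some of these sums vanish identically, as the sum of the degrees does modulo $2$. Let $\Lambda_\ell$ be the group of all $h\in\widehat A_\ell^{\,C}$ such that $(h\circ\kappa)\cdot f_\ell=0$ for every colored graph $(G,\kappa)$.

Given $\kappa$ and an integer $T$, call $\lambda$ \emph{heavy} if it differs in more than $T$ coordinates from $h\circ\kappa$, for every $h\in\Lambda_\ell$. The next lemma is proved in Section~\ref{sec:bias}.

\begin{lemma}\label{lem:bias}
Fix $p$, $M$, $C$, a list of levels containing $\ell$, and $\epsilon,K>0$. There is a $T$ such that the following holds for large $n$. Let $\kappa:[n]\to C$ be a fixed coloring with all classes of size at least $\epsilon n$. Then for every heavy $\lambda\in\widehat A_\ell^{\,n}$ and every $\lambda'\in\widehat A_{<\ell}^{\,n}$,
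\[
\big|\E_{G\in G(n,p)}\,\e(\lambda\cdot f_\ell+\lambda'\cdot f_{<\ell})\big|\le e^{-Kn}.
\]
\end{lemma}

\subsection{Proof of the equidistribution theorem}

\begin{proof}[Proof of Theorem~\ref{thm:census}]
We use induction on the height. Fix a process, and take $A_\ell$ and $\Lambda_\ell$ with respect to the palette $C_{r-1}$. For $c\in C_r$, let $c^-$ be its image in $C_{r-1}$ and let $c_\ell\in A_\ell$ be its component of level $\ell$. For $\nu\in\Z_M^{C_r}$, write $\nu\perp\Lambda_\ell$ if
\[
\sum_{c\in C_r}\nu_c\,h_{c^-}(c_\ell)=0\qquad\text{for all }h\in\Lambda_\ell .
\]

We define \emph{hybrid $\ell$} by replacing the probes above level $\ell$ with noise. Each vertex receives an independent uniform element of $A_{>\ell}(C_{r-1})$. In round $i+1$ it uses the image of this element in $A_{>\ell}(C_i)$, together with the true values of the probes of level at most $\ell$. We write $\Pr_\ell$ and $\E_\ell$ for this experiment, and keep the notation $\kappa_i$ and $N$. The last hybrid is the process itself. The first $r-1$ rounds of a hybrid are distributed as the same hybrid of the shorter process.

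Choose $\epsilon>0$ so that in hybrid $1$ every color of $C_r$ has probability at least $2\epsilon$. Call a coloring \emph{balanced} if all its classes have size at least $\epsilon n$. We prove two statements by induction on $\ell$.
\begin{enumerate}
\item[(i)] In hybrid $\ell$, the coloring $\kappa_r$ is balanced with probability $1-e^{-\Omega(n)}$.
\item[(ii)] In hybrid $\ell$, the census is $e^{-\Omega(n)}$-close to uniform on
\[
\cN_\ell(n)=\Big\{\nu:\sum_c\nu_c\equiv n \pmod M,\ \ \nu\perp\Lambda_j\text{ for all }j\le\ell\Big\}.
\]
\end{enumerate}
The census in hybrid $\ell$ always lies in $\cN_\ell(n)$, by the definition of $\Lambda_j$. For the last hybrid, (ii) shows that every element of this set is the census of a graph. The set then equals $\cN(n)$, and the theorem follows.

In hybrid $1$ the colors $\kappa_r(x)$ are independent and identically distributed, with full support. So (i) follows from Chernoff's bound, and (ii) follows by taking characters of a sum of independent vectors. This also settles height $1$. Now assume both statements for $\ell^-$.

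\medskip\noindent\textbf{Comparing two hybrids.}
Fix $\kappa:[n]\to C_r$, with image $\kappa^-$ in $C_{r-1}$. In any hybrid, $\kappa_r=\kappa$ holds exactly when the initial colors, the noise, and the true probe values \emph{for the fixed coloring $\kappa^-$} agree with the components of $\kappa$. Necessity is clear. For sufficiency, these agreements project to the earlier palettes, so by induction each $\kappa_i$ is the image of $\kappa$.

In hybrid $\ell^-$, let $g(x)\in A_\ell$ be $f_\ell(x;G,\kappa_{r-1})$ minus the noise of level $\ell$ at $x$. The preceding description gives
\begin{equation}\label{eq:fourier}
\Pr\nolimits_\ell[\kappa_r=\kappa]=|A_\ell|^n\Pr\nolimits_{\ell^-}[\kappa_r=\kappa,\ g=0]
=\sum_{\lambda\in\widehat A_\ell^{\,n}}\E_{\ell^-}\big[\one[\kappa_r=\kappa]\,\e(\lambda\cdot g)\big].
\end{equation}
Put $K=1+\ln(|C_r||A_\ell|)$ and take $T$ from Lemma~\ref{lem:bias}. The indicator that $f_{<\ell}$ takes prescribed values is an average of characters with coefficients of modulus $1$. So, if $\kappa^-$ is balanced and $\lambda$ is heavy for $\kappa^-$,
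\begin{equation}\label{eq:heavy}
\big|\E_{\ell^-}\big[\one[\kappa_r=\kappa]\,\e(\lambda\cdot g)\big]\big|\le e^{-Kn}.
\end{equation}
These terms contribute at most $e^{-n}$ in total, over all $\kappa$ and $\lambda$.

For large $n$, every other $\lambda$ is uniquely of the form $h\circ\kappa^-+\mu$, where $h\in\Lambda_\ell$ and $\mu$ has at most $T$ nonzero coordinates. Moreover $(h\circ\kappa^-)\cdot g=-\sum_cN_c\,h_{c^-}(c_\ell)$. We sum over $h$ in \eqref{eq:fourier}. For any set $\mathcal E$ of colorings $\kappa$ with $\kappa^-$ balanced, we obtain
\begin{equation}\label{eq:light}
\Pr\nolimits_\ell[\kappa_r\in\mathcal E]=|\Lambda_\ell|\sum_{\mu}\E_{\ell^-}\big[\one[\kappa_r\in\mathcal E,\ N\perp\Lambda_\ell]\,\e(\mu\cdot g)\big]\pm e^{-n}.
\end{equation}
This sum has $n^{O(1)}$ terms.

\medskip\noindent\textbf{Proof of (i).}
By \eqref{eq:light},
\[
\Pr\nolimits_\ell[\kappa_r\text{ unbalanced}]\le\Pr\nolimits_\ell[\kappa_{r-1}\text{ unbalanced}]+n^{O(1)}\Pr\nolimits_{\ell^-}[\kappa_r\text{ unbalanced}]+e^{-n}.
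\]
The same inequality holds for each shorter process, and $\kappa_0$ is balanced with probability $1-e^{-\Omega(n)}$. This proves (i).

\medskip\noindent\textbf{Proof of (ii).}
Fix $\nu$, and let $\mu$ have nonzero values $\mu_1,\dots,\mu_j$ on a set $J$ of size $1\le j\le T$. We claim that
\[
\beta_n:=\E_{\ell^-}\big[\one[N=\nu]\,\e(\mu\cdot g)\big]
\]
is exponentially small. By symmetry it does not depend on which vertices form $J$.

First we show that $\beta_n\to0$. Put $S_i=\frac1n\sum_x\e(\mu_i(g(x)))$. Averaging over the choice of $J$ gives
\[
\beta_n=\E_{\ell^-}\big[\one[N=\nu]S_1\cdots S_j\big]+O(1/n),
\]
so $|\beta_n|\le\E_{\ell^-}|S_1|+O(1/n)$. Likewise
\[
\E_{\ell^-}|S_1|^{2T+2}=\E_{\ell^-}\,\e(\lambda\cdot g)+O(1/n),
\]
where $\lambda$ equals $\mu_1$ on $T+1$ vertices, $-\mu_1$ on $T+1$ others, and $0$ elsewhere. For large $n$, this $\lambda$ is heavy for every balanced coloring. By \eqref{eq:heavy}, and (i) for $\ell^-$, the last expectation tends to $0$. Hence $\beta_n\to0$.

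Next we improve the rate. Regard the noise as part of the initial coloring, and condition on the colored graph induced on $J$. Apply Lemma~\ref{lem:count}(b) once for each round. It shows that $N$ and the values $g(v)$, $v\in J$, are $\ell^-$-computable from $G-J$ with its extended colors. That graph has distribution $G(n-j,p,\pi')$ for some $\pi'$ of full support. The induction on the height applies to it. So $\beta_n$ is within $e^{-\Omega(n)}$ of a periodic sequence. As $\beta_n\to0$, the periodic sequence is zero. This proves the claim.

Now use \eqref{eq:light} for the event that $N=\nu$ and $\kappa_{r-1}$ is balanced. By (i) we may drop the balance condition on both sides. By the claim only $\mu=0$ matters, and so
\[
\Pr\nolimits_\ell[N=\nu]=|\Lambda_\ell|\cdot\one[\nu\perp\Lambda_\ell]\cdot\Pr\nolimits_{\ell^-}[N=\nu]\pm e^{-\Omega(n)}.
\]
Together with (ii) for $\ell^-$, this proves (ii) for $\ell$.
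\end{proof}

\section{The Bias of Probes}\label{sec:bias}

In this section we prove Lemma~\ref{lem:bias}. We use the following standard inequality \cite{BNS,VW}.

\begin{lemma}\label{lem:cs}
Let $\xi_0,\dots,\xi_s$ be independent, and for $i\ge1$ let $\xi_i^0,\xi_i^1$ be independent copies of $\xi_i$. For every function $Q$ with values in $\mathbb Q/\Z$,
\[
|\E\,\e(Q(\xi_0,\dots,\xi_s))|^{2^s}\le\E\,\e\Big(\sum_{\omega\in\{0,1\}^s}(-1)^{|\omega|}Q(\xi_0,\xi_1^{\omega_1},\dots,\xi_s^{\omega_s})\Big).
\]
A summand of $Q$ that does not depend on some $\xi_i$ with $i\ge1$ cancels on the right.
\end{lemma}

\begin{proof}
Apply $|\E\,\e(Q)|^2\le\E\,|\E_{\xi_i}\e(Q)|^2$ for $i=1,\dots,s$ in turn, expanding the square each time.
\end{proof}

For a finite level $\ell$ and for the level $*$, respectively, we can write
\[
\lambda\cdot f_\ell=\sum_B\gamma(B)\prod_{xy\in E_B}X_{xy},\qquad
\lambda\cdot f_*=\sum_{\{x,y\}}\gamma_{xy}\big(X_{xy},D(x,y)\big).
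\]
Here $B$ runs over the $\ell$-vertex blocks in the complete graph on $[n]$. Each \emph{coefficient} $\gamma(B)$ or $\gamma_{xy}$ is a sum of one contribution from each of its vertices, viewed as the root. By the definition of level $*$,
\begin{equation}\label{eq:normal}
\text{the $q$-primary part of $\gamma_{xy}(\alpha,d)$ is zero whenever $d\equiv0\pmod{M/M_q}$.}
\end{equation}

Partition the vertices into \emph{cells} according to the pair $(\kappa(x),\lambda_x)$. A coefficient depends on its vertices only through their cells. For each color $c$, call a largest cell of that color its \emph{main cell}, and let $h_c$ be the value of $\lambda$ there. Main cells have size at least $\epsilon n/|A_\ell|$.

If $h\notin\Lambda_\ell$, some coefficient with all its vertices in main cells is nonzero. If $h\in\Lambda_\ell$, we subtract $h\circ\kappa$ from $\lambda$, which does not change $\lambda\cdot f_\ell$. Now $\lambda$ vanishes on the main cells. Since it is heavy, it is nonzero on a cell of size at least $T/(|C||A_\ell|)$. Choose a probe on which this value is nonzero. Placing its root in that cell and its other vertices in main cells gives a nonzero coefficient.

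In both cases, \emph{some nonzero coefficient has one vertex in a cell of size at least $T/(|C||A_\ell|)$ and all its other vertices in main cells.} By choosing $T$ we can make the first cell larger than any given constant. Below, $\delta>0$ is a small constant that does not depend on $T$.

\subsection{Blocks}

Let $\ell$ be finite and let $L$ be a large constant. We can choose disjoint sets $V_1,\dots,V_\ell$, each inside a cell, with $|V_1|\ge L^{\ell-1}$ and $|V_i|\ge\delta n$ for $i\ge2$, and a block $F$ on $[\ell]$, with the following property. Every copy of $F$ that has vertex $i$ in $V_i$ for all $i$ has the same coefficient $\gamma\ne0$. Call these copies \emph{aligned}. Take $F$ to be edge-maximal with this property.

Let $R=\lfloor\delta n/L^{\ell-1}\rfloor$ and consider the points $(a_1,\dots,a_\ell,b)\in[L]^\ell\times[R]$. Each point gives an aligned copy of $F$ as follows. For $i\ge2$, its vertex in $V_i$ is indexed by all the coordinates except $a_i$. Its vertex in $V_1$ is indexed by all the coordinates except $a_1$ and $b$. Any two vertices of the copy determine the point, so these copies are edge-disjoint. Call their edges \emph{selected}.

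No other aligned copy consists of selected edges. Indeed, the ends of a selected edge agree on the coordinates they share. Since $F-i$ is connected, all the vertices of such a copy that carry $a_i$ agree on it. Since $F-1$ is connected, the same holds for $b$. So the copy comes from a point.

Apply Lemma~\ref{lem:cs} with $s=|E_F|$. For each $ij\in E_F$, one variable consists of the selected edges between $V_i$ and $V_j$. The variable $\xi_0$ consists of all other edges. A monomial that does not cancel meets every $V_i$. Thus all of $\lambda'\cdot f_{<\ell}$ cancels. A surviving block has one vertex in each $V_i$ and contains one of our copies. By maximality of $F$, its coefficient is zero unless it equals that copy.

The copies are edge-disjoint, so the $2^s$-th power of the bias is at most
\[
\Big(1-\big(2p(1-p)\big)^s(1-\cos2\pi\gamma)\Big)^{L^\ell R}.
\]
Since $\gamma$ is a nonzero multiple of $1/M$, the base is nonnegative and bounded away from $1$. Also $L^\ell R\ge L\delta n/2$ for large $n$. Taking $L$ large proves Lemma~\ref{lem:bias} for finite $\ell$.

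\subsection{Common neighborhoods}

Let $\ell=*$ and put $s=\binom k2+2\ge3$. Choose disjoint sets $J$ and $Y$, each inside a cell, with $|J|=L$ and $|Y|\ge\delta n$, such that $\gamma_{xy}$ is the same nonzero function $\gamma$ for all $x\in J$ and $y\in Y$. Choose them so as to leave room for further disjoint sets $Z_1,\dots,Z_s$, each with at least $\delta n$ vertices of every color. Let $Z=\bigcup_iZ_i$, and fix $\alpha$ with $\gamma(\alpha,\cdot)\ne0$.

Put $\Gamma_0=(\Z_M^C)^{2s}$, with elements $u=(u_i^0,u_i^1)_{i\le s}$.

\begin{claim}\label{cl:flat}
There is an $\eta>0$, depending only on $M$, $C$ and $s$, such that for each $d\in\Z_M^C$, every Fourier coefficient of
\[
\phi_d(u)=\e\Big(\sum_{\omega\in\{0,1\}^s}(-1)^{|\omega|}\gamma\big(\alpha,\,d+\textstyle\sum_iu_i^{\omega_i}\big)\Big)
\]
on $\Gamma_0$ has modulus at most $1-\eta$.
\end{claim}

\begin{proof}
There are finitely many such functions, and $\phi_d(0)=1$. So it suffices to show that $\phi_d$ is not a character. Suppose that it is. Write $\gamma$ for $\gamma(\alpha,\cdot)$, and let $\Delta_v\gamma(d)=\gamma(d+v)-\gamma(d)$.

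Setting every $u_i^0=0$, we see that $\Delta_{v_1}\cdots\Delta_{v_s}\gamma(d)$ is an additive function of the tuple $(v_1,\dots,v_s)$. It vanishes when some $v_i=0$, and $s\ge2$, so it vanishes identically. The identity $\Delta_v\gamma(d+w)=\Delta_{v+w}\gamma(d)-\Delta_w\gamma(d)$ then shows that all $s$-fold differences vanish at every point.

Let $\gamma_q$ be the $q$-primary part of $\gamma$, and let $v\equiv0\pmod{M_q}$. The order $o$ of $v$ is prime to $q$, and $(1+\Delta_v)^o=1$. Suppose $\Delta_v^j\gamma_q=0$ with $j\ge2$. Applying the last identity to $\Delta_v^{j-2}\gamma_q$ gives $o\,\Delta_v^{j-1}\gamma_q=0$, so $\Delta_v^{j-1}\gamma_q=0$. It follows that $\Delta_v\gamma_q=0$. Every vector differs by such a $v$ from one at which $\gamma_q$ vanishes by \eqref{eq:normal}. So $\gamma_q=0$ for all $q$, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:cs}, with $\xi_i$ consisting of the edges between $J$ and $Z_i$, and $\xi_0$ of all other edges. The polynomial $\lambda'\cdot f_{<*}$ has degree less than $s$, so it cancels. A term $\gamma_{yz}$ with $y,z\notin J$ depends on at most two of $\xi_1,\dots,\xi_s$, so it cancels too. Let $Q$ be the alternating sum of the remaining terms. We must show that $|\E\,\e(Q)|\le e^{-2^sKn}$.

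\medskip\noindent\textbf{Exposing the other edges.}
Expose all the variables, including both copies $X^0_{xz},X^1_{xz}$ of the edges between $J$ and $Z$, except for the edges between $Y$ and $Z$.

Let $\Gamma=\Gamma_0^J$. We view it as a direct sum of copies of $\Z_M^{2L}$, one for each pair $(i,c)\in[s]\times C$. For $z\in Z_i$ of color $c$, let $v_z\in\Gamma$ be the vector $(X^0_{xz},X^1_{xz})_{x\in J}$, placed in the summand $(i,c)$. For $y\in Y$ put
\[
u(y)=\sum_{z\in Z}X_{yz}v_z .
\]
The terms $\gamma_{xy}$ with $x\in J$ contribute a factor $\Phi_y(u(y))$ to $\e(Q)$. Here $\Phi_y$ is a product of functions of modulus $1$, one on each factor $\Gamma_0$ of $\Gamma$. If $X_{xy}=\alpha$, the function for $x$ is $\phi_d$, where $d$ counts the common neighbors of $x$ and $y$ outside $Z$.

Let $\rho=\min(p,1-p)$. Call $y$ \emph{good} if $X_{xy}=\alpha$ for at least $\rho L/2$ vertices $x\in J$. By Claim~\ref{cl:flat}, the Fourier coefficients of $\Phi_y$ for good $y$ have modulus at most $(1-\eta)^{\rho L/2}$. By Chernoff's bound and a union bound, at least half of $Y$ is good, except with probability
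\begin{equation}\label{eq:bad1}
2^ne^{-\rho L\delta n/16}.
\end{equation}

Call $z\in Z$ \emph{popular} if at least $\sqrt n$ vertices with the same pair $(i,c)$ have the same vector $v_z$. Only $O(\sqrt n)$ vertices are unpopular. The popular vectors generate a subgroup $W=\bigoplus W_{i,c}$ of $\Gamma$. We bound its index by the argument of Odlyzko \cite{Od}.

For a subgroup $U\le\Z_M^{2L}$, let $U_a\le\Z_M$ consist of the $a$-th coordinates of the elements whose earlier coordinates vanish. The index of $U$ is the product of the indices of the $U_a$. If it exceeds $M^j$, then more than $j$ of the $U_a$ are proper. A coset of a proper subgroup of $\Z_M$ cannot contain both $0$ and $1$. Exposing coordinates in order, we see that a random vector of $2L$ edge indicators lies in $U$ with probability at most $(1-\rho)^j$. Take a union bound over $(i,c)$, over $U$, and over the set of unpopular vertices. We find that $[\Gamma:W]\le I:=M^{js|C|}$, except with probability
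\begin{equation}\label{eq:bad2}
O(1)\cdot2^n(1-\rho)^{j\delta n/2}.
\end{equation}
Fix $j$ so that this is at most $e^{-(2^sK+1)n}$ for large $n$. Note that $j$ and $I$ do not depend on $L$. From now on assume that neither exceptional event occurs.

\medskip\noindent\textbf{Switching edges.}
Group all but at most $2^L$ vertices of $Y$ into pairs $\{y,y'\}$ with the same neighbors in $J$. Expose the remaining edges at unpaired vertices of $Y$ and at unpopular vertices of $Z$. This only translates the functions $\Phi_y$. Then expose the sums $X_{yz}+X_{y'z}$, for each pair and each popular $z$.

A term $\gamma_{xz}$ with $x\in J$ and $z\in Z$ depends on the edges between $Y$ and $Z$ only through $\sum_{y\in Y}X_{xy}X_{yz}$, which is now known. So the only factors of $\e(Q)$ that are still random are those belonging to the pairs, and different pairs are independent.

Consider a pair of good vertices. Let $u$ and $u'$ be the contributions of popular vertices to $u(y)$ and $u(y')$. The exposed sums determine $w=u+u'$, whose distribution is $o(1)$-close to uniform on $W$. Where a sum equals $1$, the edge $X_{yz}$ is a fair coin. With probability $1-o(1)$ there are $\Omega(\sqrt n)$ such coins for every popular vector. In that case $u$ is conditionally $o(1)$-close to uniform on $W$.

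Let $\Phi$ and $\Phi'$ be the two translated functions, restricted to $W$. The expected modulus of the conditional mean of this pair's factor is, up to $o(1)$,
\[
\E_{w\in W}\big|\E_{u\in W}\Phi(u)\Phi'(w-u)\big|
\le\Big(\sum_\chi|\widehat\Phi(\chi)|^2|\widehat{\Phi'}(\chi)|^2\Big)^{1/2}
\le\max_\chi|\widehat\Phi(\chi)|\le I(1-\eta)^{\rho L/2}.
\]
The last step holds because a Fourier coefficient on $W$ is a sum of $[\Gamma:W]$ Fourier coefficients on $\Gamma$.

For large $n$ there are at least $\delta n/5$ good pairs. So, for large $L$, the quantity $|\E\,\e(Q)|$ is at most the sum of \eqref{eq:bad1}, \eqref{eq:bad2} and
\[
\big(I(1-\eta)^{\rho L/2}+o(1)\big)^{\delta n/5}.
\]
Taking $L$ large enough makes the total at most $e^{-2^sKn}$. This completes the proof of Lemma~\ref{lem:bias}.\qed

\section{Quantifier Elimination}\label{sec:qe}

In this section we prove Theorem~\ref{thm:qe}. We say that an event holds \emph{with overwhelming probability} if it fails with probability $n^{-\omega(1)}$.

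\subsection{Composing graphs}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
(a) Let $\bx$ be a tuple in $G$ and $\bz$ a tuple in $H$. By induction on $t$, the type $\tp_t(\bx,\bz)$ in $G*H$ is determined by $\tp_t(\bx)$ in $G$ and $\tp_t(\bz)$ in $H$. For the inductive step, count separately the extensions by a vertex of $G$ and by a vertex of $H$. This proves (a) for one stage. After that stage, the coloring of $G*H$ is obtained from the new colorings of its two parts by a map of palettes that depends only on their types. The new colors still determine the joining rule, so we can repeat the argument.

(b) For a tuple $\bx$ outside $U$, the type $\tp_t(\bx,y)$ is constant as $y$ runs over an orbit in $U$. Each orbit therefore contributes $0$ modulo $m$. By induction on $t$, the tuple $\bx$ has the same type in $G$ and in $G-U$. The new coloring is again invariant under the action, so we can repeat the argument at each stage.
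\end{proof}

\subsection{An extension property}

For a tuple $\bv$ of $j$ distinct vertices, let $G^{\bv}$ be $G$ with the color of each vertex $x$ extended by the \emph{marks} $(X_{xv_1},\dots,X_{xv_j})$. Let $\cT_j$ be the group of $\cS$-types of graphs with $j$ arbitrary marks. Forgetting marks gives homomorphisms between these groups. Since types ignore equality, induction on $t$ shows that
\begin{equation}\label{eq:marks}
\tp_t(\bv,\bx)\text{ in }G\quad\text{and}\quad\big(\tp_0(\bv)\text{ in }G,\ \tp_t(\bx)\text{ in }G^{\bv}\big)\quad\text{determine each other.}
\end{equation}

\begin{lemma}\label{lem:perm}
Fix the colored graph induced on $\bv$. There is a permutation of $\cT_j$ that sends $\cS(G^{\bv}-\bv)$ to $\cS(G^{\bv})$ for every $G$. Consequently, for $G\in G(n,p,\pi)$ conditioned on this induced graph, $\cS(G^{\bv})$ is $e^{-\Omega(n)}$-close to uniform on $\cT_j(n)$.
\end{lemma}

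\begin{proof}
Let $B$ be the marked graph that $G^{\bv}$ induces on $\bv$. For a graph $H$ with $j$ marks, form $H^+$ by adding a copy of $B$ and joining its $i$-th vertex to the vertices of $H$ that have the $i$-th mark. Then $(G^{\bv}-\bv)^+=G^{\bv}$.

The type $\cS(H^+)$ is determined by $\cS(H)$. To see this, give the vertices of $B$ private colors, apply Lemma~\ref{lem:comp}(a), and forget those colors. If the operation is performed $m$ times, the $m$ copies of each $v_i$ are twins. By Lemma~\ref{lem:comp}(b), the $m$-th power of the induced map on $\cT_j$ is the identity. So this map is a permutation, and it takes $\cT_j(n-j)$ onto $\cT_j(n)$.

Finally, $G^{\bv}-\bv$ has distribution $G(n-j,p,\pi')$ for some $\pi'$ of full support, and Theorem~\ref{thm:haar} applies to it.
\end{proof}

\begin{lemma}\label{lem:ext}
Fix $\cS$ and $j\ge0$, and let $G\in G(n,p,\pi)$ have palette $C$. With overwhelming probability the following holds for every tuple $\bz$ of $j$ distinct vertices. For every $c\in C\times\{0,1\}^j$ and every $\tau\in\cT_{j+1}$ lying over $\cS(G^{\bz})$, some vertex $u\notin\bz$ has color $c$ in $G^{\bz}$ and satisfies $\cS(G^{\bz,u})=\tau$.
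\end{lemma}

\begin{proof}
Let $U$ be the kernel of $\cT_{j+1}\to\cT_j$. Consider the homomorphism $\cT_{j+s}\to(\cT_{j+1})^s$ whose $i$-th component keeps the first $j$ marks and mark $j+i$. It maps the kernel of $\cT_{j+s}\to\cT_j$ onto $U^s$. Indeed, take a graph representing an element of $U$, use its last mark as mark $j+i$, and leave the other new marks empty. Its $i$-th component is the given element. Its other components are zero, because adding an empty mark is a homomorphism. So, for a uniform element of $\cT_{j+s}$ over a given $\sigma\in\cT_j$, the $s$ components are independent and uniform over $\sigma$.

Fix $\bz$, $c$ and $\tau$, and let $\sigma$ be the image of $\tau$ in $\cT_j$. Let $\mathcal E$ be the event $\cS(G^{\bz})=\sigma$, and let $I_u$ indicate that $u$ is as required. By Lemma~\ref{lem:perm} and the preceding paragraph, for any fixed $s$ and distinct $u_1,\dots,u_s\notin\bz$,
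\[
\E[\one_{\mathcal E}I_{u_1}\cdots I_{u_s}]=\Pr[\mathcal E]\,\theta^s\pm e^{-\Omega(n)}.
\]
Here $\theta>0$ is the probability of the color $c$, divided by $|U|$.

For even $s$, expand $\E\big[\one_{\mathcal E}\big(\sum_{u\notin\bz}(I_u-\theta)\big)^s\big]$. The terms in which some vertex occurs exactly once are exponentially small, and there are $O(n^{s/2})$ others. By Markov's inequality, the probability that $\mathcal E$ holds and every $I_u$ vanishes is $O(n^{-s/2})$. As $s$ is arbitrary, a union bound finishes the proof.
\end{proof}

\subsection{Eliminating quantifiers within a layer}

\begin{lemma}\label{lem:layer}
Let $\cS$ be a scheme and $(t,m')$ a stage. Let $\theta(\bz)$ be a formula with predicates for the $\cS$-colors, with modular depth at most $t$ and moduli dividing $m'$. With overwhelming probability over $G\in G(n,p,\pi)$, for all $\bz$ the truth of $\theta(\bz)$ is a fixed function of $\cS(G)$, the equalities among the entries of $\bz$, and $\tp_t^{m'}(\bz)$ in the $\cS$-coloring. This function does not depend on $p$ or $\pi$.
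\end{lemma}

\begin{proof}
We use induction on $\theta$. Atoms and Boolean connectives are immediate.

\medskip\noindent\textbf{Case $\Mod$:}
The type $\tp_t(\bz)$ gives the number, modulo $m'$, of vertices $u$ with each value of $\tp_{t-1}(\bz,u)$. It also gives $\tp_{t-1}(\bz,z_i)$ for each $i$. Knowing the equalities within $\bz$, we can count separately the witnesses inside and outside $\bz$.

\medskip\noindent\textbf{Case $\exists$:}
Witnesses inside $\bz$ are handled by the induction hypothesis. We may assume that $\bz$ has $j$ distinct entries. We must show that the set $\{\tp_t(\bz,u):u\notin\bz\}$ is, with overwhelming probability, a fixed function of $\cS(G)$ and $\tp_t(\bz)$.

For a graph $H$ with $j$ marks, run $\cS$ ignoring the marks. Let $H^\flat$ be $H$ colored by the resulting $\cS$-colors together with the marks. The \emph{profile} of $H$ consists of its $\cS$-type ignoring the marks, and of $\tp_t(\emptyset)$ in $H^\flat$. By \eqref{eq:marks}, the profile of $G^{\bz}$ is determined by $\cS(G)$ and $\tp_t(\bz)$. Again by \eqref{eq:marks}, it suffices to prove the following.
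\begin{quote}
The $t$-types of the vertices outside $\bz$ in $(G^{\bz})^\flat$ are exactly the $t$-types of vertices in the graphs $H^\flat$, where $H$ ranges over the graphs with the same profile as $G^{\bz}$.
\end{quote}
One inclusion is trivial. For the other, take such an $H$ and a vertex $u$ of $H$. Let $H'$ be the disjoint union of $G^{\bz}$ and $m$ copies of $H$, and place $u$ in one of the copies.

Ignoring marks, all $m+1$ parts of $H'$ have the same $\cS$-type. So the complement of any one part has the type of $m$ copies of that part. By Lemma~\ref{lem:comp}, every vertex keeps the $\cS$-color that it has in its own part. Thus $(H')^\flat$ is the disjoint union of $(G^{\bz})^\flat$ and $m$ copies of $H^\flat$. The same argument, for the single stage $(t,m')$, shows that $u$ has the same $t$-type in $(H')^\flat$ as in $H^\flat$.

Let $\cS'$ be $\cS$ followed by $(t,m')$, now run with the marks visible. By Lemma~\ref{lem:comp}(b), $\cS'(H')=\cS'(G^{\bz})$. Assume the conclusion of Lemma~\ref{lem:ext} for $\cS'$. It gives a vertex $u'\notin\bz$ with the same initial color and marks as $u$, such that $\cS'(G^{\bz,u'})=\cS'((H')^u)$. Applying \eqref{eq:marks} at each stage in turn, we see that $u'$ in $G^{\bz}$ and $u$ in $H'$ have the same $\cS'$-color. This color determines the $t$-type in the $\flat$-coloring. So $u'$ has the required type.
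\end{proof}

\subsection{Proof of Theorem~\ref{thm:qe}}

First consider layered formulas without parameters on $G(n,p,\pi)$, allowing predicates for the initial colors. We claim that each has a scheme $\cS$ such that, with overwhelming probability, its truth is a fixed function of $\cS(G)$ and of the $\cS$-color of its free variable, if there is one.

Argue by induction on the layers. Concatenate the schemes of the substituted formulas. For each value of the resulting type, the nullary predicates become constants and the unary predicates become unions of color classes. The outer formula is basic, so Lemma~\ref{lem:layer} applies to it with some stage. Appending that stage proves the claim.

Now let $G\in G(n,p)$. We show that each formula $\varphi(\bw)$ of $\Lay_m$ has a scheme such that, with overwhelming probability, for all tuples $\bw$ of distinct vertices its truth is a fixed function of $\cS(G^{\bw})$ and the graph induced on $\bw$. Tuples with repetitions are handled by identifying variables.

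Suppose that $\varphi$ is layered. Regard all its free variables as parameters, and fix the graph on $\bw$. Split every quantifier over $y$ into the cases $y=w_i$ and a quantifier over the other vertices. Adjacency to $w_i$ becomes a mark, and a unary predicate evaluated at $w_i$ becomes a nullary predicate. This increases neither the moduli nor the modular depth of any layer. We obtain a layered sentence without parameters about $G^{\bw}-\bw$. The claim above, Lemma~\ref{lem:perm} and a union bound over $\bw$ give the assertion.

For Boolean connectives, concatenate the schemes. For $\exists u\,\varphi'(\bw,u)$, the cases $u=w_i$ follow by induction. For $u\notin\bw$, the truth of $\varphi'$ depends on the graph on $\bw$, the marks of $u$, and $\cS(G^{\bw,u})$. By Lemma~\ref{lem:ext}, the set of values that the last two take is determined by $\cS(G^{\bw})$.

None of these functions depends on $p$. Taking $\bw$ empty proves the theorem.\qed

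\section{Counting with Probes}\label{sec:count}

In this section we prove Lemma~\ref{lem:count}. Adding rounds or levels to a process, or replacing $M$ by a multiple, only adds information. So one process serves for any finite set of $\ell$-computable functions. Also, the sum over all vertices of an $\ell$-computable function is $\ell$-computable modulo any integer.

We may also recolor. If $\kappa$ is an $\ell$-computable coloring, then anything $\ell$-computable from $(G,\kappa)$ is $\ell$-computable from $G$. Indeed, for each value of the census, $\kappa$ is a coarsening of $\kappa_r$. Further rounds therefore determine any given process started from $\kappa$.

\subsection{Small subgraphs}

\begin{lemma}\label{lem:small}
Let $\ell$ be finite, and let $F$ be a colored graph with at most $\ell$ vertices and at most one root. Modulo any fixed integer, the numbers of homomorphisms from $F$ to $G$, of injective homomorphisms, and of copies of $F$ are $\ell$-computable. Here colors are preserved, and the root, if any, is sent to a given vertex.
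\end{lemma}

\begin{proof}
We use induction on $|V_F|$, for all palettes and moduli at once. The first two numbers differ by injective counts of proper quotients of $F$. The last two differ by the factor $|\mathrm{Aut}(F)|$, which we absorb into the modulus. So it suffices to compute any one of the three. Unrooted homomorphism counts are sums of rooted ones, so assume that $F$ has a root.

A single vertex is trivial. If $F$ is disconnected, its homomorphism count is a product of smaller ones. If $F$ is a block, its number of copies is given by a probe and the color of the root.

Otherwise $F$ is the union of smaller graphs $F_1$ and $F_2$ that share exactly one vertex $y$, with the root in $F_1$. Refine the coloring of $G$ by the residue of the homomorphism count of $F_2$ rooted at $y$. The count for $F$ is then congruent to a linear combination of counts for recolored versions of $F_1$.
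\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}

\noindent\textbf{Part (b).}
Classify the injective homomorphisms of a block into $G$ by the vertices that they send to $J$, and by the images of those vertices. Each class is counted by injective homomorphisms into $G-J$, colored by $\kappa$ and the adjacencies to $J$. For each probe of finite level named in the statement, at most $\ell^-$ vertices remain outside $J$. So Lemma~\ref{lem:small} applies. Class sizes are immediate.

Now let $\ell=*$, so that $\ell^-\ge2$, and let $v\in J$. For $y\notin J$, the vector $D(v,y)$ counts, by color, the neighbors of $y$ in $G-J$ that are adjacent to $v$, plus a known contribution from $J$. It is therefore $\ell^-$-computable. For $y\in J$ it is given by class sizes. Summing over $y$ gives $f_*(v;G,\kappa)$.

\medskip\noindent\textbf{Part (a).}
Since we may recolor, it suffices to compute $\tp_t^m(x)$ for a single stage $(t,m)$. The type of the empty tuple then follows by summation.

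\medskip\noindent\textbf{Case 1:} $m=q^a$. Call a function of $(G,\bx)$ a \emph{count} if it is integer-valued and is a rational linear combination of homomorphism counts of colored graphs with roots sent to $\bx$. Edges between roots are allowed. Counts are closed under products, by gluing at the roots. They are also closed under summing over an entry of $\bx$, and under applying integer-valued polynomials.

Let $b:\Z\to\Z$ have period $m$, and let $\Delta$ be the forward difference operator. The binomial theorem gives $\Delta^mb\equiv0\pmod q$, and hence $\Delta^{am}b\equiv0\pmod m$. By Newton's formula,
\[
b(z)\equiv\sum_{i<am}(\Delta^ib)(0)\binom zi\pmod m .
\]
So the indicator of a residue class is congruent modulo $m$ to an integer-valued polynomial.

Indicators of $0$-types are counts, by inclusion and exclusion. It follows by induction on $t$ that the indicator of each $t$-type is congruent modulo $m$ to a count. After clearing denominators, Lemma~\ref{lem:small} computes any count with one root modulo $m$.

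\medskip\noindent\textbf{Case 2:} $t\le2$. We may assume $t=2$. Refine the coloring by the numbers of neighbors of each color modulo $m$, and take $M=m$. The original type $\tp_1^m(x,y)$ is determined by the class sizes modulo $m$, the new colors of $x$ and $y$, and the values $X_{xy}$ and $D(x,y)$. The contribution of $y=x$ is known. So it suffices to compute, for each $(c,\alpha,d)$ and each prime $q\mid m$, the number modulo $m_q$ of vertices $y\ne x$ of color $c$ with $X_{xy}=\alpha$ and $D(x,y)=d$.

If $d\not\equiv0\pmod{m/m_q}$, this is a probe of level $*$. Otherwise, first count the vertices that satisfy the weaker condition $D(x,y)\equiv d\pmod{m_q}$. Modulo $m_q$, their number is determined by $\tp_2^{m_q}(x)$, which Case 1 computes. Then subtract the contributions of the other vectors congruent to $d$ modulo $m_q$. Each of these is a probe of level $*$.\qed

\section{Concluding Remarks}

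The modular convergence law survives any number of alternations between primes, provided that they communicate through sets of vertices. We leave two problems open.
\begin{enumerate}
\item Does the law hold for all of $\FO[\Mod_m]$? A counterexample would need at least three variables and modular depth at least four. Section~\ref{sec:qe} uses the restriction on stages only through Theorem~\ref{thm:haar}. So a proof of that theorem for arbitrary pairs $(t,m)$ would answer the question of \cite{KK} in full. Our proof sums over the $e^{O(n)}$ possible colorings, and the corresponding sum over relations of higher arity is too large for our bias estimates.
\item Can the error in Theorem~\ref{thm:main} be made exponentially small? The only step that loses this is the moment bound in Lemma~\ref{lem:ext}.
\end{enumerate}

\end{document}
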